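# ROTI-GCV Beyond Ridge: Finite-Sample Cross-Validation for Convex Penalties and Anisotropic Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized cross-validation (GCV) can be badly biased when samples are dependent or heavy-tailed. For right-rotationally invariant designs, Luo, Li and Sur corrected it with ROTI-GCV, which is asymptotically consistent for ridge regression with isotropic features and a bounded spectrum. We extend the method to least squares with an arbitrary convex penalty and an arbitrary known feature covariance, and we prove a finite-sample error bound of order $\sqrt{\log n/n}$. The penalty need not be smooth, separable or strongly convex, and the largest singular value enters only through its logarithm. The constant is governed by two observable numbers, which measure the spread of the spectrum and the distance from interpolation. The rate is optimal up to the logarithm, and some knowledge of the covariance is necessary. The main tool is a comparison inequality for convex regression with a Haar-distributed factor.

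## 1 INTRODUCTION

Tuning a regularized estimator requires an estimate of its out-of-sample risk. For independent samples this problem is well understood, even when the dimension $p$ is comparable to the sample size $n$. GCV (Craven and Wahba, 1978) is uniformly consistent for ridge regression (Patil et al., 2021), and quantitative versions are available (Stark and Dörnemann, 2026). For i.i.d. Gaussian rows, Bellec (2023) gives finite-sample guarantees for a large class of convex penalties.

GCV can fail when the rows are dependent or heavy-tailed. Luo, Li and Sur (2025) modeled such data by right-rotationally invariant designs and introduced ROTI-GCV. Their main guarantee (Theorem 2 and Corollary 3 there) is almost sure consistency for the ridge risk, uniformly over compact sets of regularization strengths. It has no rate, and it requires a bounded spectrum, which excludes multivariate $t$ rows. They name other penalties and general feature covariances as open directions.

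The closest result for other penalties is that of Li and Sur (2023). They use vector approximate message passing (VAMP; Rangan et al., 2019) to characterize the limiting risk and to estimate its parameters from data. Their theory is asymptotic and concerns separable penalties and isotropic designs, with the anisotropic case left as a conjecture. Building on that work and on Gerbelot et al. (2020), Tan, Yang and Rush (2026) obtain the limiting risk for separable convex penalties with any fixed added ridge term. They assume Gaussian noise and a bounded, convergent spectrum. VAMP asymptotics also exist for non-separable denoisers (Fletcher et al., 2018) and for non-convex problems (Liu et al., 2026). For anisotropic data, Atanasov et al. (2024) derive a corrected GCV for ridge regression when the design is matrix Gaussian and the noise shares its sample correlations.

This paper strengthens the ROTI-GCV guarantee in four ways at once (Theorem 2).

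1. The penalty may be any convex function. Examples are the Lasso, the group Lasso, SLOPE, the nuclear norm and convex constraints.
2. The feature covariance may be any known positive definite matrix, and the signal may align with it in any way.
3. The bound holds in finite samples, at the near-optimal rate $\sqrt{\log n/n}$. Neither the spectrum nor the signal needs a limiting law.
4. The spectrum may be unbounded. Polynomial growth affects only the constant.

For penalties that are not strongly convex, the bound applies to fits that pass an observable check on their degrees of freedom. Corollary 1 removes this check for strongly convex penalties and covers the setting of Luo et al.'s Corollary 3.

Maleki et al. (2026, Section 4.5.2) ask for counterparts of Gaussian comparison inequalities for rotationally invariant designs. Our Theorem 1 is such a tool for least squares. We write the law of the minimizer by a change of variables and compare it with a uniform law, losing only a polynomial factor. This is a Kac–Rice argument, a method that Asgari et al. (2025) apply to Gaussian designs. Our determinant bound is a conditional version of the finite free convolution formula of Marcus et al. (2022). The random index in the proof is modeled on the intrinsic volume random variable of Amelunxen et al. (2014).

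## 2 PRELIMINARIES AND SETUP

### 2.1 Right-rotationally invariant designs with feature covariance

**Definition 1.** A design $\mathbf X\in\mathbb R^{n\times p}$ is *right-rotationally invariant with feature covariance* $\boldsymbol\Sigma\succ0$ if
$$\mathbf X=\mathbf Z\boldsymbol\Sigma^{1/2},\qquad \mathbf Z=\mathbf Q^\top\mathbf D\mathbf O .$$
Here $\mathbf Q\in\mathbb O(n)$, the matrix $\mathbf D$ is rectangular diagonal with nonnegative, nonincreasing diagonal entries, and $\mathbf O$ is Haar on $\mathbb O(p)$ and independent of $(\mathbf Q,\mathbf D)$.

Examples include matrix normal designs with arbitrary row and column covariances, elliptical rows such as the multivariate $t$, and products of Gaussian matrices. Luo et al. treat $\boldsymbol\Sigma=\mathbf I$.

Let $d_i=D_{ii}^2$, with $d_i=0$ for $i>\min(n,p)$. Then $d_1,\dots,d_n$ are the eigenvalues of $\mathbf K=\mathbf X\boldsymbol\Sigma^{-1}\mathbf X^\top$. For $\alpha\ge0$ put
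$$q_i(\alpha)=\frac1{1+\alpha d_i},\qquad F(\alpha)=\sum_i\frac{\alpha d_i}{1+\alpha d_i}.$$
Thus $F(\alpha)$ is the number of degrees of freedom of ridge regression on $\mathbf Z$ at strength $1/\alpha$. Also let $\mathbf W=(\mathbf I+\mathbf K)^{-1}$, with eigenvalues $\omega_i=q_i(1)$, and set
$$m_k=\frac1n\operatorname{Tr}\mathbf W^k,\qquad \mathbf N=\begin{pmatrix}m_2&m_3\\ m_3&m_4\end{pmatrix},\qquad \Delta=\lambda_{\min}(\mathbf N)\in[0,1].$$
The number $\Delta$ measures the spread of the spectrum, since
$$\det\mathbf N=\frac1{2n^2}\sum_{i,k\le n}\omega_i^2\omega_k^2(\omega_i-\omega_k)^2 .$$
It stays bounded away from zero if, for example, the spectral law of $\mathbf K$ converges to a law on $[0,\infty)$ that is not a point mass.

### 2.2 Problem setup

We observe $\mathbf y=\mathbf X\boldsymbol\beta+\boldsymbol\epsilon$ and compute
$$\hat{\boldsymbol\beta}\in\arg\min_{\mathbf b}\ \tfrac12\|\mathbf y-\mathbf X\mathbf b\|^2+\operatorname{pen}(\mathbf b). \tag{1}$$
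The test design $\tilde{\mathbf X}\in\mathbb R^{n'\times p}$ is independent of the training data and satisfies $\mathbb E[\tilde{\mathbf X}^\top\tilde{\mathbf X}]/n'=\boldsymbol\Sigma/n$. For $\boldsymbol\Sigma=\mathbf I$ this is the scaling of Luo et al. The target is
$$R=\frac1{n'}\mathbb E\big[\|\tilde{\mathbf X}(\hat{\boldsymbol\beta}-\boldsymbol\beta)\|^2\mid\mathbf X,\mathbf y\big]=\frac1n\|\boldsymbol\Sigma^{1/2}(\hat{\boldsymbol\beta}-\boldsymbol\beta)\|^2 .$$
Finite-sample statements are conditional on $(\mathbf Q,\mathbf D)$ and use the following assumptions.

- **A1.** $\mathbf X$ satisfies Definition 1, $\boldsymbol\Sigma$ and $\boldsymbol\beta$ are fixed, and $p\le\Gamma n$.
- **A2.** The penalty is proper, closed and convex, and the minimum in (1) is attained for all $(\mathbf X,\mathbf y)$. We take the minimizer of least norm.
- **A3.** $\boldsymbol\epsilon=\boldsymbol\epsilon^\circ+\delta\mathbf g$, where $\delta>0$, $\mathbf g\sim\mathsf N(0,\mathbf I_n)$, and $\boldsymbol\epsilon^\circ,\mathbf g,\mathbf O$ are independent.

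Write $\bar{\boldsymbol\epsilon}=\mathbf Q\boldsymbol\epsilon$. For a noise level $\sigma>0$, the fluctuations of the noise enter through
$$\mathcal E=\frac1{n\sigma^2}\max_{k\le n}\Big|\sum_{i\le k}(\bar\epsilon_i^2-\sigma^2)\Big| .$$

**Lemma 1.** *Suppose that $\boldsymbol\epsilon$ is independent of $\mathbf Q$ and has independent centered entries of variance $\sigma^2$. If the $\epsilon_i/\sigma$ are uniformly sub-Gaussian and $1\le t\le n$, then $\mathcal E\le C\sqrt{(t+\log n)/n}$ with probability at least $1-e^{-t}$. If they only have uniformly bounded moments of some order above four, then $\mathcal E\to0$ almost surely.*

**Remark 1.** Our bounds depend on $\delta$ only through $\log(1/\delta)$. Any noise independent of $\mathbf O$ satisfies A3 once a polynomially small Gaussian vector is added to $\mathbf y$.

The map $\mathbf y\mapsto\mathbf X\hat{\boldsymbol\beta}$ is 1-Lipschitz. It is the gradient of the convex function $\mathbf y\mapsto\max_{\mathbf b}\{\mathbf y^\top\mathbf X\mathbf b-\frac12\|\mathbf X\mathbf b\|^2-\operatorname{pen}(\mathbf b)\}$. Under A3, its Jacobian $\mathbf S$ therefore exists almost surely, is symmetric, and satisfies $0\preceq\mathbf S\preceq\mathbf I$. We write $\mathsf{df}=\operatorname{Tr}\mathbf S$. For the Lasso, this is the rank of the active columns (Tibshirani and Taylor, 2012).

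## 3 GENERALIZED CROSS-VALIDATION FOR CONVEX PENALTIES

Let $\mathbf r=\mathbf y-\mathbf X\hat{\boldsymbol\beta}$ and $\bar{\mathbf r}=\mathbf Q\mathbf r$. For $\alpha\ge0$ define
$$\mathbf h=\boldsymbol\Sigma^{1/2}(\hat{\boldsymbol\beta}-\boldsymbol\beta),\qquad \mathbf s=\mathbf Z^\top\mathbf r,\qquad \mathbf u=\mathbf O(\mathbf h-\alpha\mathbf s),\qquad \tau=\|\mathbf u\|/\sqrt p .$$
Vectors are padded with zeros where needed. From $\bar r_i=\bar\epsilon_i-\sqrt{d_i}(\mathbf{Oh})_i$ and $(\mathbf{Os})_i=\sqrt{d_i}\,\bar r_i$ we get the exact identities
$$(1+\alpha d_i)\bar r_i=\bar\epsilon_i-\sqrt{d_i}\,u_i,\qquad (\mathbf{Oh})_i=q_i(\alpha)\big(u_i+\alpha\sqrt{d_i}\,\bar\epsilon_i\big). \tag{2}$$

For $\operatorname{pen}=\frac\lambda2\|\cdot\|^2$, $\boldsymbol\Sigma=\mathbf I$ and $\alpha=1/\lambda$, the vector $\mathbf u=-\mathbf O\boldsymbol\beta$ is uniform on a sphere. This fact drives the analysis of Luo et al. In general, $\mathbf u$ plays the role of the input error in the linear step of VAMP, and it depends on $\mathbf O$ and $\boldsymbol\epsilon$ in a complicated way. Our first result shows that it still resembles an isotropic Gaussian vector, at a value of $\alpha$ that matches the degrees of freedom.

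**Theorem 1 (comparison inequality).** *Assume A1–A3 with $n,p\ge5$. Let $M\ge2$ satisfy $d_1\le M$ and $\delta\sqrt{d_3}\ge1/M$. Fix $\bar\alpha\in[1,M]$ and $t\ge1$, and put $L=t+\log(npM)$. Let $\mathcal G\subset[0,\bar\alpha]\times\mathbb R^p$ be a closed set whose sections $\mathcal G_\alpha$ all have standard Gaussian measure at least $1/2$. The set may depend measurably on $(\bar\epsilon_i)_{i>3}$.*

*For a universal constant $C$, the following holds with probability at least $1-e^{-t}$. If $\|\mathbf h\|,\|\mathbf s\|<M$ and $\mathsf{df}\le F(\bar\alpha)-C\sqrt{nL}$, then some $(\alpha,\boldsymbol\zeta)\in\mathcal G$ satisfies*
$$|F(\alpha)-\mathsf{df}|\le C\sqrt{nL},\qquad \|\mathbf u-\tau\boldsymbol\zeta\|\le C\tau\sqrt L+3/M .$$

Since $\|\mathbf u\|=\tau\sqrt p$, the main error term has relative size $\sqrt{L/p}$. The constant does not depend on the penalty or on $\boldsymbol\Sigma$.

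### 3.1 A modified GCV

#### 3.1.1 Estimators for $\alpha$, $\tau^2$ and $\sigma^2$

Let $\hat\alpha$ solve $F(\hat\alpha)=\mathsf{df}$, with $\hat\alpha=\infty$ if there is no solution. By (2) and Theorem 1, the vector $\hat{\mathbf w}=(\mathbf I+\hat\alpha\mathbf K)\mathbf r$ behaves like a centered vector with covariance $\sigma^2\mathbf I+\tau^2\mathbf K$. Two quadratic forms in $\hat{\mathbf w}$ then identify $\tau^2$ and $\sigma^2$. Residuals adjusted in this way appear in Li and Sur (2023), and the use of estimating equations follows Luo et al. We choose weights that keep every coefficient bounded, however large the spectrum is.

> **Algorithm 1: ROTI-GCV for a convex penalty**
>
> **Input:** $\mathbf X$, $\mathbf y$, $\boldsymbol\Sigma$, the fit $\hat{\boldsymbol\beta}$ and its degrees of freedom $\mathsf{df}$.
>
> 1. Solve $F(\hat\alpha)=\mathsf{df}$ and set $\hat{\mathbf w}=(\mathbf I+\hat\alpha\mathbf K)(\mathbf y-\mathbf X\hat{\boldsymbol\beta})$.
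> 2. Compute $T_k=\hat{\mathbf w}^\top\mathbf W^k\hat{\mathbf w}/n$ for $k=3,4$.
> 3. Solve $\mathbf N\,(\hat\tau^2,\ \hat\sigma^2-\hat\tau^2)^\top=(T_3,T_4)^\top$ for the real numbers $\hat\tau^2,\hat\sigma^2$.
> 4. **Return** $\hat R=\hat\tau^2\,\mathsf B(\hat\alpha)+\hat\sigma^2\,\mathsf V(\hat\alpha)$, where
> $$\mathsf B(\alpha)=\frac1n\sum_{i\le p}q_i(\alpha)^2,\qquad \mathsf V(\alpha)=\frac1n\sum_{i\le p}\alpha^2d_i\,q_i(\alpha)^2 .$$

For isotropic ridge regression, $\hat\alpha=1/\lambda$, and step 4 evaluates the risk formula of Luo et al., with $\tau^2=\|\boldsymbol\beta\|^2/p$.

#### 3.1.2 Plug-in estimation

**Theorem 2 (main result).** *Assume A1–A3 and $\Delta>0$. Let $M\ge2$ be an upper bound for $d_1$, $\|\boldsymbol\Sigma^{1/2}\boldsymbol\beta\|$, $\sigma$, $1/\sigma$ and $1/\delta$. Fix $A\in[1,M]$ and $t\ge1$, and put*
$$\eta=\sqrt{\frac{t+\log(nM)}n}+\mathcal E,\qquad \varrho=C_\Gamma A^5\Delta^{-3}\eta,$$
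*where $C_\Gamma$ depends only on $\Gamma$. With probability at least $1-e^{-t}$ the following holds. If $\hat\alpha\le A$, $\|\boldsymbol\Sigma^{1/2}\hat{\boldsymbol\beta}\|\le M$ and $\varrho\le1$, then*
$$|\hat R-R|\le\varrho\,(\sigma^2+R),\qquad |\hat\sigma^2-\sigma^2|\le\varrho\,(\sigma^2+R).$$

The error is measured relative to the test mean squared error $\sigma^2+R$. For sub-Gaussian noise, polynomial $M$, and bounded $A$ and $1/\Delta$, it is $O(\sqrt{\log n/n})$.

**Remark 2.** Both conditions on the fit are observable. The condition $\hat\alpha\le A$ says that $\mathsf{df}\le F(A)$, which for the Lasso is a bound on the size of the selected model. It corresponds to keeping the denominator $1-\mathsf{df}/n$ of classical GCV away from zero.

To tune over $N$ penalties, replace $t$ by $t+\log N$ and minimize $\hat R$ over the candidates that meet both conditions. If $\varrho<1$, the test error of the selected fit is within a factor $(1+\varrho)/(1-\varrho)$ of the best among them.

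**Remark 3.** Algorithm 1 may be run with any $\hat{\boldsymbol\Sigma}$ satisfying $(1+\kappa)^{-1}\boldsymbol\Sigma\preceq\hat{\boldsymbol\Sigma}\preceq(1+\kappa)\boldsymbol\Sigma$, such as an estimate from unlabeled data. Theorem 2, with its conditions still stated in terms of $\boldsymbol\Sigma$, then holds with $\eta+\kappa$ in place of $\eta$. See Appendix A.3.

For strongly convex penalties, the conditions on the fit hold automatically.

**Corollary 1.** *Consider a sequence of problems satisfying A1, and let $c$ be a constant. Assume the following.*

1. *The noise is independent of $(\mathbf Q,\mathbf D,\mathbf O)$. Its entries are independent and centered, with fixed variance $\sigma^2>0$ and uniformly bounded moments of some order above four.*
2. *Almost surely, $\liminf\Delta>0$ and $d_1,\|\boldsymbol\Sigma\|_{\rm op},\|\boldsymbol\beta\|\le n^c$ for large $n$. All but $o(n)$ eigenvalues of $\boldsymbol\Sigma$ are at most $c$.*
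3. *$\operatorname{pen}=\lambda\psi$, where $\psi$ is closed and 1-strongly convex with $\min\psi=\psi(0)=0$.*

*Let $R(\lambda)$ be the risk of (1), and fix $0<\lambda_1<\lambda_2<\infty$. For a large constant $c'$, compute $\hat R(\lambda)$ after rounding $\lambda$ to a grid of mesh $n^{-c'}$ and adding independent $\mathsf N(0,n^{-2c'}\mathbf I)$ noise to $\mathbf y$. Then*
$$\sup_{\lambda\in[\lambda_1,\lambda_2]}\frac{|\hat R(\lambda)-R(\lambda)|}{\sigma^2+R(\lambda)}\xrightarrow{a.s.}0 .$$
*For uniformly sub-Gaussian noise, the supremum is $O(\sqrt{\log n/n})$ almost surely. For ridge regression, neither the rounding nor the added noise is needed.*

**Remark 4.** For $\sigma>0$, this gives the conclusion of Corollary 3 of Luo et al. for Algorithm 1. In their setting $R(\lambda)$ is bounded. If $\Delta\to0$ along a subsequence, their bounded spectrum concentrates at one point along a further subsequence, which their non-degeneracy condition rules out. Corollary 1 also allows spikes of order $n$ in $\boldsymbol\Sigma$, as with equicorrelated features. They simulate that case and note that it lies outside their theory.

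## 4 LIMITS OF RISK ESTIMATION

In this section $\boldsymbol\beta\sim\mathsf N(0,\mathbf I_p)$ and $\boldsymbol\epsilon\sim\mathsf N(0,\mathbf I_n)$ are independent of each other and of the design.

**Proposition 1.** *Let $\boldsymbol\Sigma=\mathbf I$. There is a universal $c_0>0$ such that, for all statistics $\hat{\boldsymbol\beta}$ and $\hat R$ of $(\mathbf X,\mathbf y)$,*
$$\mathbb P\big(|\hat R-R|\ge c_0\sqrt{\Delta/n}\big)\ge\tfrac12 .$$

Ridge regression has bounded risk in this model. The dependence on $n$ in Theorem 2 is therefore optimal up to the factor $\sqrt{\log n}$.

**Proposition 2.** *There are two sequences of priors over the designs of Definition 1, both with $\operatorname{Tr}\boldsymbol\Sigma=p$, bounded spectra and $\liminf\Delta>0$, under which $(\mathbf X,\mathbf y)$ has the same law. The risk of ridge regression at $\lambda=1$ tends in probability to $7/30$ under one and to $8/30$ under the other.*

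Thus, when both $\boldsymbol\Sigma$ and $\mathbf D$ are unknown, no function of the training data alone is uniformly consistent for the risk.

## 5 DISCUSSION AND CONCLUSION

**Takeaways:** For the purpose of risk estimation, a convex regularized fit behaves like a ridge fit with the same degrees of freedom and a different signal strength. Theorem 1 makes this precise in finite samples. It lets the estimating equation approach of Luo et al. handle general penalties and covariances, with one eigendecomposition and no refitting once $\mathsf{df}$ is known.

**Limitations:** We assume squared loss and a well-specified linear model. The method needs $\boldsymbol\Sigma$ or an approximation to it, whereas Bellec (2023) and Atanasov et al. (2024) avoid this by using the structure of their Gaussian models. Without strong convexity, the bound $\hat\alpha\le A$ is checked on the data and is not proved in advance. Interpolating fits are not covered, nor is the model of Luo et al. in which the signal aligns with sample eigenvectors. The powers of $A$ and $\Delta$ have not been optimized, and we report no experiments.

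## APPENDIX A: DEFERRED PROOFS

A prime on a vector or matrix with $p$ rows deletes its first three rows. We write $|\mathbb S^{k-1}|$ and $|\mathbb B^k|$ for the area of the unit sphere and the volume of the unit ball in $\mathbb R^k$. The $j$th elementary symmetric polynomial in the eigenvalues of $\mathbf A$ is $e_j(\mathbf A)$.

### A.1 Useful results

**Lemma 2.** *Let $\mathcal H\subset\mathbb R^p$ be closed with standard Gaussian measure at least $1/2$, and let $\ell\ge1$. There is a set $E\subset\mathbb B^{p-3}$ of relative volume at most $e^{-\ell}$ such that every unit vector $\mathbf x$ with $\mathbf x'\notin E$ satisfies $\operatorname{dist}(\sqrt p\,\mathbf x,\mathcal H)\le C_1\sqrt\ell$. Here $C_1$ is universal.*

*Proof.* Let $\boldsymbol\zeta\sim\mathsf N(0,\mathbf I_p)$ and $\rho=\|(\zeta_2,\dots,\zeta_p)\|$. Deleting two coordinates of a uniform point on a sphere gives a uniform point in the ball, so $\boldsymbol\zeta'/\rho$ is uniform in $\mathbb B^{p-3}$. Every unit vector with $\mathbf x'=\boldsymbol\zeta'/\rho$ has $\rho\|(x_1,x_2,x_3)\|=\|(\zeta_2,\zeta_3)\|$. Hence
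$$\operatorname{dist}(\sqrt p\,\mathbf x,\mathcal H)\le|\sqrt p-\rho|+2\|(\zeta_1,\zeta_2,\zeta_3)\|+\operatorname{dist}(\boldsymbol\zeta,\mathcal H).$$
The right side is 4-Lipschitz in $\boldsymbol\zeta$. Its mean is bounded by a universal constant, because the last term is 1-Lipschitz with median zero. Gaussian concentration finishes the proof. ∎

**Lemma 3.** *Let $\mathbf Y_0\in\mathbb R^{p\times2}$ have Gram matrix $\mathbf C\succ0$, and let $\mathbf O$ be Haar. Then $(\mathbf O\mathbf Y_0)'$ has a density bounded by*
$$\frac{4\pi}{|\mathbb S^{p-1}|\,|\mathbb B^{p-3}|}\,(\det\mathbf C)^{-(p-3)/2}.$$

*Proof.* The map $\mathbf Y\mapsto\mathbf Y^\top\mathbf Y$ sends Lebesgue measure on $\mathbb R^{k\times2}$ to $\gamma_k(\det\mathbf C)^{(k-3)/2}d\mathbf C$, where $\gamma_k=\frac14|\mathbb S^{k-1}||\mathbb S^{k-2}|$ (Muirhead, 1982, Theorems 2.1.14–15). For $k=3$ this density is the constant $2\pi^2$.

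For test functions $f,\chi\ge0$, evaluate $\int f(\mathbf Y')\chi(\mathbf Y^\top\mathbf Y)\,d\mathbf Y$ over $\mathbb R^{p\times2}$ in two ways: by rotation invariance, and by integrating out the first three rows. Comparing the results gives
$$\gamma_p(\det\mathbf C)^{(p-3)/2}\,\mathbb Ef((\mathbf O\mathbf Y_0)')=2\pi^2\int_{\mathbf Y'^\top\mathbf Y'\preceq\mathbf C}f(\mathbf Y')\,d\mathbf Y'$$
for almost every $\mathbf C$. A linear change of the two columns extends this to every $\mathbf C\succ0$. Finally, $|\mathbb S^{p-2}|=2\pi|\mathbb B^{p-3}|$. ∎

**Lemma 4.** *For $p\times p$ matrices $\mathbf H,\mathbf A\succeq0$, let $c_j(\mathbf H,\mathbf A)$ be the coefficient of $x^j$ in $\det(\mathbf H+x\mathbf A)$. Let $\mathbf U$ be Haar on the subgroup of $\mathbb O(p)$ that fixes a given two-dimensional subspace pointwise. Then*
$$\mathbb E\,c_j(\mathbf H,\mathbf U^\top\mathbf A\mathbf U)\le p^2\binom pj^{-1}e_j(\mathbf A)\,e_{p-j}(\mathbf H).$$

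*Proof.* By Cauchy–Binet, the coefficient is a sum over choices of $j$ eigenvectors of $\mathbf A$ and $p-j$ eigenvectors of $\mathbf H$. Each term is the product of the chosen eigenvalues times $\langle\mathbf a,(\wedge^j\mathbf U)\mathbf b\rangle^2$. Here $\mathbf a$ is the wedge of the chosen eigenvectors of $\mathbf A$, and $\mathbf b$ is the wedge of the unchosen eigenvectors of $\mathbf H$. It suffices to bound the mean of this square by $p^2/\binom pj$ for unit vectors $\mathbf a,\mathbf b\in\wedge^j\mathbb R^p$.

Take the fixed subspace to be spanned by the first two coordinate vectors. Split $\wedge^j\mathbb R^p$ into at most four orthogonal invariant subspaces, according to which of these two vectors occur in a basis wedge. Each dimension $N_k$ is one of $\binom{p-2}{j},\binom{p-2}{j-1},\binom{p-2}{j-2}$, and each nonzero one is at least $\binom pj/p^2$.

Let $\mathbf a_k,\mathbf b_k$ be the components in the $k$th subspace. The second moment matrix of $(\wedge^j\mathbf U)\mathbf b_k$ is invariant under sign changes and permutations of the last $p-2$ coordinates. It is therefore a multiple of the identity on that subspace. Minkowski's inequality and Cauchy–Schwarz give
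$$\big(\mathbb E\langle\mathbf a,(\wedge^j\mathbf U)\mathbf b\rangle^2\big)^{1/2}\le\sum_k\frac{\|\mathbf a_k\|\|\mathbf b_k\|}{\sqrt{N_k}}\le p\binom pj^{-1/2}.\qquad∎$$

### A.2 Proof of Theorem 1

Put $G(\mathbf h)=\operatorname{pen}(\boldsymbol\beta+\boldsymbol\Sigma^{-1/2}\mathbf h)$, $\boldsymbol\Lambda=\mathbf D^\top\mathbf D$ and $\boldsymbol\xi=\mathbf D^\top\bar{\boldsymbol\epsilon}$. Then $\mathbf h$ minimizes
$$\tfrac12\langle\mathbf{Oh},\boldsymbol\Lambda\mathbf{Oh}\rangle-\langle\boldsymbol\xi,\mathbf{Oh}\rangle+G(\mathbf h),$$
and $\boldsymbol\xi=\mathbf{Os}+\boldsymbol\Lambda\mathbf{Oh}$. Let $\ell=C_0L$, where $C_0\ge2$ is a large universal constant.

Given the data, let $J$ be a sum of independent Bernoulli variables whose means are the eigenvalues of $\mathbf S$. Its conditional probabilities $\pi_j$ satisfy
$$\sum_j\pi_jx^j=\det(\mathbf I+(x-1)\mathbf S).\tag{3}$$
By Hoeffding's inequality, $|J-\mathsf{df}|\le\sqrt{n\ell}$ except with probability $2e^{-2\ell}$.

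Call $\alpha\in[0,\bar\alpha]$ *good* for $(j,\mathbf x,\mathbf v)$ if $|F(\alpha)-j|\le\sqrt{n\ell}$ and
$$\|\mathbf x-\alpha\mathbf v\|\le\frac1M\quad\text{or}\quad\operatorname{dist}\Big(\sqrt p\,\frac{\mathbf x-\alpha\mathbf v}{\|\mathbf x-\alpha\mathbf v\|},\ \mathcal G_\alpha\Big)\le C_1\sqrt\ell .$$
Let $\mathcal U_j$ be the set of pairs with $\|\mathbf x\|,\|\mathbf v\|<M$ for which no $\alpha$ is good. This set is open, because $\mathcal G$ is closed and $[0,\bar\alpha]$ is compact. We will prove that for every integer $0\le j\le F(\bar\alpha)-\sqrt{n\ell}$,
$$\mathbb P\big(J=j,\ (\mathbf{Oh},\mathbf{Os})\in\mathcal U_j\big)\le Cp^4M^9\ell e^{-\ell}.\tag{4}$$

This implies the theorem. Sum (4) over $j$ and take $C_0$ large. Outside an event of probability $e^{-t}$, the conditions $\|\mathbf h\|,\|\mathbf s\|<M$ and $\mathsf{df}\le F(\bar\alpha)-2\sqrt{n\ell}$ then yield a good $\alpha$ with $|F(\alpha)-\mathsf{df}|\le2\sqrt{n\ell}$. The second alternative above gives the required $\boldsymbol\zeta$ directly. In the first alternative, choose $\boldsymbol\zeta\in\mathcal G_\alpha$ with $\|\boldsymbol\zeta\|\le2\sqrt p$, which exists by Markov's inequality. Then $\|\mathbf u-\tau\boldsymbol\zeta\|\le3/M$.

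**Step 1: reduction to smooth penalties.** Suppose that (4) holds for a sequence of penalties whose minimizers converge to $\hat{\boldsymbol\beta}$ for every $(\mathbf X,\mathbf y)$. We show that it holds in the limit.

The fitted value maps are 1-Lipschitz in $\mathbf y$, so they converge locally uniformly. If uniformly Lipschitz maps of $\mathbb R^n$ converge locally uniformly, their Jacobian determinants converge weak-$*$ in $L^\infty$ (Evans, 2010, Section 8.2.4). The right side of (3) is the Jacobian determinant of $\mathbf y\mapsto\mathbf y+(x-1)\mathbf X\hat{\boldsymbol\beta}$. Using $n+1$ values of $x$, we get $\pi_j^{(k)}\to\pi_j$ weak-$*$ as functions of $\mathbf y$.

Let $I$ and $I_k$ be the indicators of $(\mathbf{Oh},\mathbf{Os})\in\mathcal U_j$ for the limiting problem and the $k$th problem. Given $\mathbf O$, the vector $\mathbf y$ has a density, so $\mathbb E[\pi_j^{(k)}I]\to\mathbb E[\pi_jI]$. Since $\mathcal U_j$ is open, $\mathbb E(I-I_k)_+\to0$. Hence $\mathbb E[\pi_jI]\le\liminf\mathbb E[\pi_j^{(k)}I_k]$, as required.

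We apply this twice. First, the minimizers for $\operatorname{pen}+\|\cdot\|^2/k$ converge to the minimizer of least norm. We may therefore assume $G=G_0+\frac\mu2\|\cdot\|^2$, with $G_0$ closed and convex and $\mu>0$.

Second, replace $G_0$ by its Moreau envelope with parameter $1/k$. These envelopes increase to $G_0$, so the minimizers converge (Rockafellar and Wets, 1998, 7.4 and 7.33). Mollifying the envelope at scale $k^{-2}$ changes its gradient by at most $1/k$, and the minimizer by at most $1/(k\mu)$.

We may thus assume that $G$ is smooth and strongly convex. Then $\mathbf s=\nabla G(\mathbf h)$. With $\mathbf H=\nabla^2G(\mathbf h)$ we have $\mathbf S=\mathbf Z(\mathbf H+\mathbf Z^\top\mathbf Z)^{-1}\mathbf Z^\top$, so (3) becomes
$$\pi_j=\frac{c_j(\mathbf H,\mathbf O^\top\boldsymbol\Lambda\mathbf O)}{\det(\mathbf H+\mathbf O^\top\boldsymbol\Lambda\mathbf O)}.\tag{5}$$

**Step 2: the law of the minimizer.** Condition on $\boldsymbol\epsilon^\circ$ and $(\bar\epsilon_i)_{i>3}$. This fixes $\mathcal G$ and $\boldsymbol\xi'$. The vector $(\xi_1,\xi_2,\xi_3)$ remains Gaussian and independent of $\mathbf O$, with density at most $(\delta\sqrt{d_3})^{-3}\le M^3$.

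Make two small perturbations. Add independent Gaussian noise to $\boldsymbol\xi'$, so that it has a density $f_0$. Also add a linear function to $G$, chosen so that $\mathbf h$ and $\nabla G(\mathbf h)$ are linearly independent for Lebesgue-almost every $\mathbf h$. By Fubini's theorem, almost every linear function has this property.

The minimizer, the gradient there, and (5) are continuous in both perturbations, and $\mathcal U_j$ is open. By Fatou's lemma, it suffices to prove (4) for the perturbed problem, with $\pi_j$ defined by (5). Now $\boldsymbol\xi$ has a density $f$ satisfying $f(\boldsymbol\xi)\le M^3f_0(\boldsymbol\xi')$.

For fixed $\mathbf O$, the map $\mathbf h\mapsto\mathbf O\nabla G(\mathbf h)+\boldsymbol\Lambda\mathbf{Oh}$ is a diffeomorphism of $\mathbb R^p$. Its absolute Jacobian determinant is the denominator of (5). The probability in (4) therefore equals
$$\int\mathbb E_{\mathbf O}\Big[\mathbf 1_{\mathcal U_j}(\mathbf{Oh},\mathbf{Os})\,f(\mathbf{Os}+\boldsymbol\Lambda\mathbf{Oh})\,c_j(\mathbf H,\mathbf O^\top\boldsymbol\Lambda\mathbf O)\Big]d\mathbf h .$$
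From here on $\mathbf h$ is a variable of integration, and $\mathbf s,\mathbf H$ are functions of it.

Replace $\mathbf O$ by $\mathbf{OU}$, where $\mathbf U$ is Haar on the subgroup fixing $\mathbf h$ and $\mathbf s$. By Lemma 4, the probability is at most
$$p^2\binom pj^{-1}\int e_{p-j}(\mathbf H)\,\Psi(\mathbf h)\,d\mathbf h,\tag{6}$$
where
$$\Psi(\mathbf h)=e_j(\boldsymbol\Lambda)\,\mathbb E_{\mathbf O}\big[\mathbf 1_{\mathcal U_j}(\mathbf{Oh},\mathbf{Os})f(\mathbf{Os}+\boldsymbol\Lambda\mathbf{Oh})\big].$$

**Step 3: the choice of $\alpha$.** Fix $\mathbf h$ such that $\mathbf h,\mathbf s$ are linearly independent and have norms below $M$. Other values do not contribute to (6). Put
$$a=\frac{j+1}{p+2},\qquad \mathbf z_\alpha=a\mathbf h+(1-a)\alpha\mathbf s,\qquad \varsigma(\alpha)=M\min(1,\alpha).$$
The quadratic $\alpha\mapsto\langle\mathbf z_\alpha,\mathbf h-\alpha\mathbf s\rangle$ is positive at zero and has a negative leading coefficient. Let $\alpha=\alpha(\mathbf h)$ be its positive root, and write $\mathbf z=\mathbf z_\alpha$ and $\mathbf u_0=\mathbf h-\alpha\mathbf s$. Then
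$$\mathbf z\perp\mathbf u_0,\qquad \mathbf h=\mathbf z+(1-a)\mathbf u_0,\qquad \alpha\mathbf s=\mathbf z-a\mathbf u_0 .$$
Let $\mathbf C$ be the Gram matrix of $(\mathbf h,\mathbf s)$. The relations above show that $\|\mathbf z\|$ and $(1-a)\alpha\|\mathbf s\|$ are both at most $\min(\|\mathbf h\|,\alpha\|\mathbf s\|)$. They give
$$\sqrt{\det\mathbf C}=\frac{\|\mathbf z\|\|\mathbf u_0\|}\alpha,\qquad \max\big(\|\mathbf z\|,(1-a)\alpha\|\mathbf s\|\big)\le\varsigma(\alpha),\qquad a\|\mathbf u_0\|\le\alpha M.\tag{7}$$

If $(\mathbf{Oh},\mathbf{Os})\in\mathcal U_j$, this particular $\alpha$ is not good. So $(\mathbf{Ou}_0)'/\|\mathbf u_0\|$ lies in a set $E\subset\mathbb B^{p-3}$ that does not depend on $\mathbf O$, chosen as follows.

- If $j=0$ and $\alpha<\alpha_0:=e^{-\ell}/(nM)$, take $E=\emptyset$. Here $F(\alpha)\le1$, and (7) gives $\|\mathbf u_0\|\le(p+2)M\alpha_0\le1/M$, so $\alpha$ is always good.
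- Otherwise, if $\alpha\le\bar\alpha$ and $|F(\alpha)-j|\le\sqrt{n\ell}$, take the set of Lemma 2 for $\mathcal G_\alpha$.
- In all other cases, take $E=\mathbb B^{p-3}$.

Let $P_\alpha(j)=e_j(\boldsymbol\Lambda)\alpha^j/\prod_{i\le p}(1+\alpha d_i)$. This is the mass at $j$ of a sum of at most $n$ independent Bernoulli variables with total mean $F(\alpha)$. We claim that
$$P_\alpha(j)\,\frac{|E|}{|\mathbb B^{p-3}|}\le\phi(\alpha):=\min\big\{nM\alpha,\ e^{-\ell},\ e^{-\ell}\bar\alpha/\alpha\big\}.\tag{8}$$

For $\alpha\le\bar\alpha$, one of the two factors is at most $e^{-\ell}$, by Lemma 2 or by Hoeffding's inequality. For $\alpha\ge\bar\alpha$, we have $\partial\log P_\alpha(j)/\partial\log\alpha=j-F(\alpha)\le-1$. Hence $P_\alpha(j)\le(\bar\alpha/\alpha)P_{\bar\alpha}(j)\le e^{-\ell}\bar\alpha/\alpha$.

It remains to check the first term of the minimum. If $j\ge1$, then $P_\alpha(j)\le F(\alpha)\le nM\alpha$. If $j=0$, then either $E$ is empty or $nM\alpha\ge e^{-\ell}$. This proves (8). We also record that
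$$\int_0^\infty\phi(\alpha)\frac{d\alpha}\alpha=e^{-\ell}\big(2+\log(\bar\alpha/\alpha_0)\big)\le4\ell e^{-\ell}.\tag{9}$$

**Step 4: the average over $\mathbf O$.** Apply Lemma 3 to $(\mathbf x',\mathbf v')=((\mathbf{Oh})',(\mathbf{Os})')$. Change variables in each coordinate from $(x_i,v_i)$ to $(x_i-\alpha v_i,\ v_i+d_ix_i)$, which has Jacobian $1+\alpha d_i$. The first new vector ranges over $\|\mathbf u_0\|E$, and $f_0$ integrates to one in the second. Thus
$$\Psi(\mathbf h)\le e_j(\boldsymbol\Lambda)\,\frac{4\pi M^3}{|\mathbb S^{p-1}|}\,\frac{|E|}{|\mathbb B^{p-3}|}\,\frac{\|\mathbf u_0\|^{p-3}}{(\det\mathbf C)^{(p-3)/2}\prod_{i>3}(1+\alpha d_i)}.$$
By (7) the powers of $\|\mathbf u_0\|$ cancel, and (8) gives
$$\Psi(\mathbf h)\le\frac{4\pi M^3}{|\mathbb S^{p-1}|}\,\phi(\alpha)\,\frac{\alpha^{p-j}}{\|\mathbf z\|^p}\prod_{i\le3}\Big[\|\mathbf z\|\Big(\frac1\alpha+d_i\Big)\Big].$$
Let $\vartheta=\|\mathbf z\|/\varsigma(\alpha)\in(0,1]$. Each of the three bracketed factors is at most $2M^2\vartheta$. For $\theta>0$ define
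$$\Phi(\theta,\mathbf h)=\phi(\theta)\,\theta^{p-j}\,\varsigma(\theta)^{-2}\,\|\mathbf z_\theta\|^{2-p}\,\mathbf 1\{\|\mathbf z_\theta\|\le2\varsigma(\theta)\}.$$
We have shown that $\Psi(\mathbf h)\le CM^9\vartheta\,\Phi(\alpha,\mathbf h)/|\mathbb S^{p-1}|$.

**Step 5: the integral over $\mathbf h$.** We first remove the dependence of $\alpha$ on $\mathbf h$. For $\theta\in[\alpha,\alpha(1+\vartheta/p)]$, (7) gives $\|\mathbf z_\theta-\mathbf z\|\le\|\mathbf z\|/p$. On this interval we also have $\varsigma(\alpha)\le\varsigma(\theta)\le(1+1/p)\varsigma(\alpha)$ and $\phi(\alpha)\le2\phi(\theta)$. So $\Phi(\alpha,\mathbf h)\le2e\,\Phi(\theta,\mathbf h)$. The interval has $d\theta/\theta$-measure at least $\vartheta/(2p)$, and therefore
$$\Psi(\mathbf h)\le\frac{CpM^9}{|\mathbb S^{p-1}|}\int_0^\infty\Phi(\theta,\mathbf h)\frac{d\theta}\theta .\tag{10}$$

For fixed $\theta$, the map $\mathbf h\mapsto\mathbf z_\theta$ is the gradient of a strongly convex function, so it is injective. Its Jacobian determinant is
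$$\det\big(a\mathbf I+(1-a)\theta\mathbf H\big)\ge a^j\big((1-a)\theta\big)^{p-j}e_{p-j}(\mathbf H).$$
Since $\int_{\|\mathbf z\|\le2\varsigma}\|\mathbf z\|^{2-p}d\mathbf z=2\varsigma^2|\mathbb S^{p-1}|$, a change of variables yields
$$\int e_{p-j}(\mathbf H)\,\Phi(\theta,\mathbf h)\,d\mathbf h\le\frac{2|\mathbb S^{p-1}|\,\phi(\theta)}{a^j(1-a)^{p-j}}.\tag{11}$$
Finally, $\lfloor(p+1)a\rfloor=j$, so $j$ is a mode of the binomial law with parameters $(p,a)$. Hence $\binom pja^j(1-a)^{p-j}\ge1/(p+1)$. Combining this with (6) and (9)–(11) proves (4). ∎

### A.3 Proof of Theorem 2 and Remark 3

Constants here depend only on $\Gamma$, and $C_\Gamma$ is chosen large compared with the others. Put $L=t+\log(nM)$ and $\bar\alpha=2A$. We may assume $C_\Gamma A^5\Delta^{-3}\sqrt{L/n}\le1$, since otherwise $\varrho>1$.

**Spectral bounds.** Testing $\mathbf N$ on the vector $(1,-1)$ gives
$$\frac1n\sum_{i\le\min(n,p)}\omega_i^2(1-\omega_i)^2\ge2\Delta.\tag{12}$$
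For $\alpha\le\bar\alpha$ we have $q_i(\alpha)\ge\omega_i/\bar\alpha$. Since $d_i\omega_i=1-\omega_i$, it follows that
$$\mathsf B(\alpha)\ge\frac{2\Delta}{\bar\alpha^2},\qquad \frac{dF}{d\alpha}=\sum_id_iq_i(\alpha)^2\ge\frac{2n\Delta}{\bar\alpha^2}.\tag{13}$$
Each summand in (12) is at most $\min(1,d_i^2)$, and $n\Delta\ge4$. Hence $d_5^2\ge\Delta\ge1/n$. In particular, $n,p\ge5$ and $d_3\ge1/n$.

**Applying Theorem 1.** Consider three pairs of coefficient sequences:
$$(a_i,b_i)=\big(\omega_i^{k/2}\mathbf 1_{i\le n},\ -\omega_i^{k/2}\sqrt{d_i}\big)\quad(k=3,4),$$
$$(a_i,b_i)=\big(\alpha\sqrt{d_i}\,q_i(\alpha),\ q_i(\alpha)\mathbf 1_{i\le p}\big).$$
For each pair, $|b_i|\le1$, $a_i^2\le\bar\alpha$, and $a_i^2$ is unimodal in $i$. Let $\mathcal G$ consist of the $(\alpha,\boldsymbol\zeta)\in[0,\bar\alpha]\times\mathbb R^p$ such that $\|(\zeta_1,\zeta_2,\zeta_3)\|\le10$ and, for all three pairs,
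$$\Big|\sum_ib_i^2(\zeta_i^2-1)\Big|\le10\sqrt p,\qquad\Big|\sum_{i>3}a_ib_i\bar\epsilon_i\zeta_i\Big|\le10\Big(\bar\alpha\sum_{i>3}\bar\epsilon_i^2\Big)^{1/2}.$$
This set is closed. By Chebyshev's inequality, its sections have Gaussian measure at least $1/2$.

Apply Theorem 1 with $8nM^3$ in place of $M$. Work on its event, and assume the three conditions in Theorem 2. Then $\mathcal E\le1$, so $\|\boldsymbol\epsilon\|^2\le2n\sigma^2$. Also $\|\mathbf h\|\le2M$ and $\|\mathbf s\|\le\sqrt M\|\boldsymbol\epsilon\|+M\|\mathbf h\|<8nM^3$. By (13),
$$\mathsf{df}\le F(A)\le F(\bar\alpha)-2n\Delta/\bar\alpha^2\le F(\bar\alpha)-C\sqrt{nL}.$$
Theorem 1 therefore provides $(\alpha,\boldsymbol\zeta)\in\mathcal G$. Put $\nu=\bar\alpha\sigma^2+\tau^2$. Using (13) again, and $3/(8nM^3)\le\sigma$, we get
$$|F(\alpha)-F(\hat\alpha)|\le Cn\eta,\qquad|\alpha-\hat\alpha|\le CA^2\Delta^{-1}\eta\le1,\qquad\|\mathbf u-\tau\boldsymbol\zeta\|\le C\eta\sqrt{n\nu}.\tag{14}$$

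**Quadratic forms.** The superlevel sets of $a_i^2$ are intervals. Integrating over the levels gives $|\sum_ia_i^2(\bar\epsilon_i^2-\sigma^2)|\le2\bar\alpha n\sigma^2\mathcal E$. Together with the definition of $\mathcal G$, this shows that for each pair
$$\sum_i(a_i\bar\epsilon_i+\tau b_i\zeta_i)^2=\sigma^2\sum_ia_i^2+\tau^2\sum_ib_i^2+O(n\eta\nu).$$
Both sides are $O(n\nu)$. By (14), the same relation therefore holds with $u_i$ in place of $\tau\zeta_i$. Writing $w_i=(1+\alpha d_i)\bar r_i$ and using (2), we obtain
$$R=\tau^2\mathsf B(\alpha)+\sigma^2\mathsf V(\alpha)+O(\eta\nu),\tag{15}$$
$$\frac1n\sum_{i\le n}\omega_i^kw_i^2=\tau^2m_{k-1}+(\sigma^2-\tau^2)m_k+O(\eta\nu),\qquad k=3,4.\tag{16}$$
By (13) and (15), $2\Delta\tau^2/\bar\alpha^2\le R+C\eta\nu$. As $C\eta\le\Delta/\bar\alpha^2$, this implies
$$\nu\le CA^2\Delta^{-1}(\sigma^2+R).\tag{17}$$

**Replacing $\alpha$ by $\hat\alpha$.** By (2), $\sqrt{\omega_i}|\bar r_i|\le\sqrt{\omega_i}|w_i|\le|\bar\epsilon_i|+|u_i|$. Hence
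$$\|\mathbf W^{1/2}\mathbf r\|^2\le Cn\nu.\tag{18}$$
Now $(\mathbf Q\hat{\mathbf w})_i-w_i=(\hat\alpha-\alpha)d_i\bar r_i$, and $\omega_i^{k/2}d_i\le\sqrt{\omega_i}$ for $k\ge3$. So (14), (16) and (18) give
$$T_k=\tau^2m_{k-1}+(\sigma^2-\tau^2)m_k+O(A^2\Delta^{-1}\eta\nu).$$
Inverting $\mathbf N$, we get
$$|\hat\tau^2-\tau^2|+|\hat\sigma^2-\sigma^2|\le CA^2\Delta^{-2}\eta\nu.\tag{19}$$

All the $q_i$ are nonincreasing in $\alpha$, so $|\mathsf B(\hat\alpha)-\mathsf B(\alpha)|\le2|F(\hat\alpha)-F(\alpha)|/n$. Also $\mathsf B\le\Gamma$, $\mathsf V(0)=0$ and $0\le d\mathsf V/d\alpha\le1$. Thus (14), (15) and (19) give
$$|\hat R-R|\le CA^3\Delta^{-2}\eta\nu .$$
With (17) and (19), this proves Theorem 2.

**Remark 3.** The condition $\varrho\le1$ now forces $\kappa$ to be a small multiple of $\Delta$. Using $\hat{\boldsymbol\Sigma}$ changes $\mathbf K$ by a factor of at most $1+\kappa$ in the semidefinite order. Hence each of $d_i$, $\hat\alpha$, $m_k$, $\mathsf B(\hat\alpha)$ and $\mathsf V(\hat\alpha)$ changes by a factor $1+O(\kappa)$. In particular, the new $\mathbf N$ has smallest eigenvalue at least $\Delta/2$.

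For $1\le l\le4$, the change in $\mathbf W^l$ has the form $\mathbf W^{1/2}\mathbf E_l\mathbf W^{1/2}$ with $\|\mathbf E_l\|_{\rm op}\le C\kappa$. Moreover,
$$nT_k=\mathbf r^\top\big(\mathbf W+\hat\alpha(\mathbf I-\mathbf W)\big)^2\mathbf W^{k-2}\mathbf r ,$$
and this polynomial in $\mathbf W$ has no constant term. By (18), $T_k$ changes by $O(A^2\kappa\nu)$. So (19) and the final bound hold with $\eta+\kappa$ in place of $\eta$. ∎

### A.4 Proof of Lemma 1

Let $V_k=\sum_{i\le k}\bar\epsilon_i^2/\sigma^2$. This is the quadratic form of an orthogonal projection of rank $k$, evaluated at $\boldsymbol\epsilon/\sigma$. In the sub-Gaussian case, the Hanson–Wright inequality (Rudelson and Vershynin, 2013) gives
$$\mathbb P(|V_k-k|>x)\le2\exp\big(-\min(x^2/n,x)/C\big).$$
A union bound over $k$ proves the first claim.

With bounded moments of order $2q>4$, Lemma B.26 of Bai and Silverstein (2010) gives $\mathbb E|V_k-k|^q\le Cn^{q/2}$. Fix an integer $N$. By Borel–Cantelli, $(V_k-k)/n\to0$ almost surely at each of the points $k=\lfloor ln/N\rfloor$, $0\le l\le N$. Since $V_k$ is nondecreasing in $k$, we get $\limsup\mathcal E\le1/N$. Let $N\to\infty$. ∎

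### A.5 Proof of Corollary 1

Comparing the objective at $\hat{\boldsymbol\beta}$ and at zero gives $\|\mathbf r\|^2+\lambda\|\hat{\boldsymbol\beta}\|^2\le\|\mathbf y\|^2$. Almost surely, $\|\mathbf X\|_{\rm op}$, $\|\mathbf y\|$ and $\|\boldsymbol\Sigma^{1/2}\hat{\boldsymbol\beta}\|$ are therefore bounded by a fixed power of $n$ for large $n$.

Consider the fits at $(\mathbf y,\lambda)$ and $(\mathbf y_*,\lambda_*)$. Let $\mathbf b=\hat{\boldsymbol\beta}-\hat{\boldsymbol\beta}_*$ and $\mathbf v=\mathbf y-\mathbf y_*$. Strong monotonicity of $\partial\psi$ gives $\|\mathbf b\|^2\le\langle\mathbf r/\lambda-\mathbf r_*/\lambda_*,\mathbf{Xb}\rangle$, that is,
$$\lambda\|\mathbf b\|^2+\|\mathbf{Xb}\|^2\le\langle\mathbf v+(1-\lambda/\lambda_*)\mathbf r_*,\ \mathbf{Xb}\rangle.\tag{20}$$
So the fit is Lipschitz in $(\mathbf y,\lambda)$ with a polynomial constant. For large $c'$, the rounding and the added noise change $R(\lambda)$ by $O(1/n)$, uniformly in $\lambda$. They also change $\mathcal E$ by $O(1/n)$.

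For $\lambda_*=\lambda$, (20) and Cauchy–Schwarz give $\langle\mathbf v,\mathbf{Xb}\rangle\le\mathbf v^\top\mathbf X(\mathbf X^\top\mathbf X+\lambda\mathbf I)^{-1}\mathbf X^\top\mathbf v$. Hence
$$\mathbf S\preceq\mathbf{XX}^\top(\mathbf{XX}^\top+\lambda_1\mathbf I)^{-1}.$$
The matrix $\mathbf{XX}^\top$ is at most $c\mathbf K$ plus a positive semidefinite matrix of rank $o(n)$. So $\mathsf{df}\le F(c/\lambda_1)+o(n)$, and (13) gives $\hat\alpha\le A:=c/\lambda_1+1$ for large $n$.

Apply Theorem 2 at every grid point, with $M$ a large power of $n$ and $t=(c'+2)\log n$. A union bound, Borel–Cantelli and Lemma 1 prove both convergence claims.

For ridge regression, $\mathsf{df}$ does not depend on $\mathbf y$ and is $(n/\lambda_1)$-Lipschitz in $\lambda$. By (13), $\hat\alpha$ is Lipschitz in $\lambda$. Thus $\hat R$ is itself Lipschitz in $(\mathbf y,\lambda)$ with a polynomial constant, and both modifications can be dropped at a cost of $O(1/n)$. ∎

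### A.6 Proofs of Propositions 1 and 2

*Proposition 1.* Given the data, $\boldsymbol\beta$ is Gaussian with covariance $(\mathbf I+\mathbf X^\top\mathbf X)^{-1}$. Then $R-\hat R$ is a quadratic polynomial in $\boldsymbol\beta$. Its conditional variance is at least $2n^{-2}\sum_{i\le p}\omega_i^2$, which is at least $4\Delta/n$ by (12).

Every nonzero quadratic polynomial $f$ of a Gaussian vector satisfies $\mathbb P(|f|\le x(\mathbb Ef^2)^{1/2})\le C\sqrt x$ (Carbery and Wright, 2001). Take $x$ to be a small constant. ∎

*Proposition 2.* Let $p$ be even, $n=2p$, and $\mathbf P=(\mathbf I_p,\mathbf 0)^\top$. Let $\boldsymbol\Sigma_0$ be diagonal, with half of its entries equal to $1/2$ and half equal to $3/2$. For independent Haar matrices $\mathbf O,\mathbf U$, set
$$\mathbf X=\mathbf{PO}\,\mathbf U^\top\boldsymbol\Sigma_0^{1/2}\mathbf U .$$
In the first model, $\boldsymbol\Sigma=\mathbf U^\top\boldsymbol\Sigma_0\mathbf U$ and $\mathbf Z=\mathbf{PO}$. In the second, $\boldsymbol\Sigma=\mathbf I$ and $\mathbf Z=\mathbf X$. The second model satisfies Definition 1 because $\mathbf{OU}^\top$ is independent of $\mathbf U$. In both, the spectral law of $\mathbf K$ is fixed and is not a point mass.

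At $\lambda=1$ the ridge fit is the posterior mean. Given the data, $\mathbf U(\hat{\boldsymbol\beta}-\boldsymbol\beta)\sim\mathsf N(0,(\mathbf I+\boldsymbol\Sigma_0)^{-1})$. By the law of large numbers, the two risks tend to $\frac14(\frac13+\frac35)=\frac7{30}$ and $\frac14(\frac23+\frac25)=\frac8{30}$. ∎
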